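\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ti}{T_{\mathrm{init}}}
\newcommand{\Tf}{T_{\mathrm{final}}}
\newcommand{\dist}{\mathrm{Dist}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\close}{\mathrm{close}}
\newcommand{\Search}{\mathbf{Search}}
\newcommand{\Decide}{\mathbf{Decide}}

\title{A Simple $\Oh(3.68^k)$ Time FPT Algorithm for Convex Flip Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A flip in a triangulation of a convex polygon exchanges one diagonal for another. {\sc Convex Flip Distance} is the problem of deciding whether $k$ flips suffice to turn one given triangulation into a second. Li and Xia solved it in time $\Oh(3.82^k)$ and polynomial space. We give a much shorter proof of their theorem. It uses one three-way branching rule, one invariant and one charging argument, and it does not need the dependency graph of flips on which the earlier single-exponential FPT algorithms rest. It also lowers the running time to $\Oh(3.68^k)$, after the input has been read in linear time.
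\end{abstract}

\noindent{\bf Keywords:} flip distance, rotation distance, triangulations, branching algorithms, parameterized complexity

\section{Introduction}

A \emph{triangulation} of a convex polygon $P$ with $n+3$ vertices divides $P$ into triangles by $n$ non-crossing \emph{diagonals}. Its \emph{edges} are these diagonals together with the sides of $P$. The two triangles on a diagonal $e$ form a quadrilateral, and to \emph{flip} $e$ is to replace it by the other diagonal of that quadrilateral. We write $\dist(T,T')$ for the least number of flips leading from a triangulation $T$ to a triangulation $T'$, and we study the following problem.

\medskip
\noindent{\sc Convex Flip Distance}\\
{\bf Given:} A convex polygon $P$, triangulations $\Ti$ and $\Tf$ of $P$, and an integer $k\ge0$.\\
{\bf Parameter:} $k$.\\
{\bf Question:} Does $\dist(\Ti,\Tf)\le k$ hold?
\medskip

Passing to dual trees turns flips into rotations, so this is also the rotation distance problem for binary trees, which Culik and Wood~\cite{cw} raised in 1982. Sleator, Tarjan and Thurston~\cite{stt} showed in 1988 that the largest possible distance is $2n-4$ for all large $n$, and Pournin~\cite{pournin} extended this to all $n\ge10$. The analogous problems for planar point sets~\cite{lp,pilz} and simple polygons~\cite{amp} were shown to be NP-complete first. The convex case stayed open until 2026, when Dorfer~\cite{dorfer} proved that it too is NP-complete.

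In 2009, Cleary and St.~John~\cite{cs} showed that the problem is fixed-parameter tractable (FPT) by giving a linear kernel. Lucas~\cite{lucas} and then Bosch-Calvo and Kelk~\cite{bk} found smaller kernels. In 2017, Kanj, Sedgwick and Xia~\cite{ksx} obtained a running time single-exponential in $k$, even for general point sets. They organized the flips of a solution into a directed acyclic graph (DAG) and proved that each of its topological orders is again a solution. Feng, Li, Meng and Wang~\cite{flmw} reduced the base of the exponential to $32$. Li and Xia~\cite{lx} combined the DAG with properties of convex polygons to reach time $\Oh(3.82^k)$ in polynomial space. To our knowledge, theirs is the best bound so far (see also the account in~\cite{dorfer}), and their proof of it is the only one.

\section{Results}

We solve {\sc Convex Flip Distance} on a polygon with $N$ vertices in time $\Oh(N+3.68^k)$ and polynomial space (Theorem~\ref{thm:main}). The term $N$ pays for reading the input and removing the diagonals common to $\Ti$ and $\Tf$. The bound in~\cite{lx} is stated for instances where this has already been done, so our theorem contains the main theorem of~\cite{lx}.

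The algorithm of Li and Xia is the closest to ours, and we take two ideas from it. One is to make a flip without branching whenever it creates a diagonal of $\Tf$. The other is to record a pair of sides for each new triangle and to branch three ways on such a pair. Their proof also needs the reordering theorem for the DAG, a Fibonacci bound on the number of matchings in a binary tree, and two mutually recursive procedures that remove the sources of the DAG in rounds. In addition, it splits instances during the recursion, tests the parts for triviality, and searches for the right division of $k$ between them.

We need none of these steps. In place of the DAG, we keep track of which flips might reduce the distance to $\Tf$, and the invariant for this takes a few lines to prove (Lemma~\ref{lem:inv}). The running time comes from counting separately the branches that flip and the branches that do not.

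The underlying principle is an old one: a move that has been rejected need not be reconsidered until something next to it changes. It is the idea behind Godefroid's sleep sets~\cite{god}, and it is close to the short encodings of flip sequences of Sleator, Tarjan and Thurston~\cite{enc}. We use no result from either work.

\section{Preliminaries}

\subsection{Flips and distance to the target}

Fix the target $\Tf$ and put $\delta(T)=\dist(T,\Tf)$. Let $T^e$ be the result of flipping the diagonal $e$ of $T$. Flips are reversible, so a flip changes $\delta$ by at most one.

\begin{definition}
A diagonal $e$ of $T$ is \emph{good} if $\delta(T^e)=\delta(T)-1$. It is \emph{free} if the diagonal created by flipping it belongs to $\Tf$.
\end{definition}

Every triangulation other than $\Tf$ has a good diagonal. We use three classical facts, on which~\cite{lx} also relies. Part (a) goes back to~\cite{cw}, and parts (b) and (c) are Lemma~3 of~\cite{stt}. Their short proofs are recalled in the appendix.

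\begin{lemma}[\cite{cw,stt}]\label{lem:classic}
Let $T$ and $\Tf$ be triangulations of a convex polygon, with $n$ diagonals each.
\begin{enumerate}
\item[(a)] $\delta(T)\le 2n$.
\item[(b)] Every free diagonal of $T$ is good.
\item[(c)] No shortest flip sequence from $T$ to $\Tf$ flips a diagonal common to $T$ and $\Tf$. In particular, a good diagonal of $T$ is not in $\Tf$.
\end{enumerate}
\end{lemma}

\subsection{Parameterized complexity}

An algorithm is FPT if its running time is at most a computable function of $k$ times a fixed polynomial in the input size. We assume, as usual, that the vertices of $P$ are numbered in cyclic order and that operations on vertex numbers take constant time.

\section{The algorithm and its analysis}

\subsection{The basic ideas}

By Lemma~\ref{lem:classic}(c), we can cut the polygon along the common diagonals and treat each piece separately. Until Theorem~\ref{thm:main}, we therefore assume that $\Ti$ and $\Tf$ have $n$ diagonals each and none in common.

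The algorithm cannot recognize good diagonals, so it maintains a list of candidates that is meant to include them all.

\begin{definition}
A \emph{state} is a triangulation in which every triangle is either \emph{open} or \emph{closed}, and every open triangle \emph{lists} two of its sides. The state is \emph{complete} if every good diagonal is listed by an open triangle.
\end{definition}

The initial state $\sigma_0$ has triangulation $\Ti$. All its triangles are open, and the triangle with vertices $i<j<l$ lists $ij$ and $jl$. Every diagonal $ij$ with $i<j$ is then listed, namely by the triangle on it whose third vertex lies outside the interval $[i,j]$. Hence $\sigma_0$ is complete.

There are two operations on a state $\sigma$. Each leaves the triangles it does not mention as they were.
\begin{itemize}
\item $\close(\sigma,\Delta)$ closes the open triangle $\Delta$.
\item $\flip(\sigma,e)$ flips the diagonal $e$. The two new triangles are open, and each lists its two sides other than the new diagonal.
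\end{itemize}

The algorithm flips a free diagonal whenever there is one. Otherwise it picks an open triangle, and either flips one of the two listed sides or closes the triangle. We will show that a suitable branch reaches $\Tf$ with at most $k$ closings and at most $k/2$ flips of diagonals that are not free. These two bounds give the running time.

\subsection{The algorithm}

The procedure $\Search$ is shown in Figure~\ref{fig:search}. Its counters $a$ and $b$ limit the number of closings and of non-free flips, respectively. Wherever it has a choice of $e$ in Step~1 or of $\Delta$ in Step~2, any fixed rule will do. Note that a side which is not an edge of $\Tf$ is not a side of $P$, so it can be flipped in Step~3.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
$\Search(\sigma,a,b)$\\[2pt]
{\bf Input:} A state $\sigma$ with triangulation $T$, and integers $a,b$.\\
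{\bf Output:} The length of some flip sequence from $T$ to $\Tf$, or $\infty$.
\begin{enumerate}
\item[0.] If $a<0$ or $b<0$, return $\infty$. If $T=\Tf$, return $0$.
\item[1.] If $T$ has a free diagonal $e$, return $1+\Search(\flip(\sigma,e),a,b)$.
\item[2.] Pick an open triangle $\Delta$ that is not a triangle of $\Tf$. If there is none, return $\infty$.
\item[3.] Return the least of the following (at most three) values:
\begin{itemize}
\item $\Search(\close(\sigma,\Delta),a-1,b)$;
\item $1+\Search(\flip(\sigma,e),a,b-1)$, for each side $e$ listed by $\Delta$ that is not an edge of $\Tf$.
\end{itemize}
\end{enumerate}
\end{minipage}}
\caption{The procedure $\Search$.}\label{fig:search}
\end{figure}

\subsection{Analysis of the algorithm}

We first check that the recursion is shallow.

\begin{claim}\label{cla:depth}
A branch of $\Search(\sigma_0,a,b)$, where $a,b\ge0$, makes at most $n$ flips in Step~1, and exactly $n$ if it reaches $\Tf$. The recursion has depth at most $n+a+b+1$.
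\end{claim}

\begin{proof}
Consider the number of diagonals shared by $T$ and $\Tf$. It starts at $0$ and equals $n$ at $\Tf$. A flip in Step~1 raises it by one, because the new diagonal is in $\Tf$ and the old one, which crosses it, is not. A flip in Step~3 leaves it unchanged, because the flipped diagonal is neither in $\Tf$ nor free. Finally, Step~3 requires $a,b\ge0$ and lowers $a+b$ by one, so it occurs at most $a+b+1$ times on a branch.
\end{proof}

The next lemma is the invariant.

\begin{lemma}\label{lem:inv}
If $\sigma$ is complete and $e$ is a good diagonal of its triangulation $T$, then $\flip(\sigma,e)$ is complete.
\end{lemma}

\begin{proof}
Let $Q$ be the quadrilateral around $e$, and let $f$ be a good diagonal of $T^e$. Then $f$ is not the new diagonal, since flipping that one leads back to $T$ and increases $\delta$. If $f$ is a side of $Q$, it is listed by one of the two new triangles.

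Otherwise, the flips of $e$ and $f$ involve disjoint pairs of triangles, so they commute. Therefore
\[
\delta(T^f)\le 1+\delta\bigl((T^f)^e\bigr)=1+\delta\bigl((T^e)^f\bigr)=\delta(T)-1 .
\]
Thus $f$ was already good in $T$, and some open triangle of $\sigma$ lists it. That triangle lies outside $Q$, so it still lists $f$ after the flip.
\end{proof}

\begin{lemma}\label{lem:correct}
Let $D=\delta(\Ti)$. The value of $\Search(\sigma_0,k,\lfloor k/2\rfloor)$ is at least $D$, and it equals $D$ if $D\le k$.
\end{lemma}

\begin{proof}
Any finite value returned is the length of a flip sequence from $\Ti$ to $\Tf$, so it is at least $D$. Now suppose that $D\le k$. Ignoring the counters for the moment, we describe a branch on which all states are complete and all flipped diagonals are good.

Suppose the branch has reached a complete state with $T\ne\Tf$. If Step~1 applies, it flips a good diagonal by Lemma~\ref{lem:classic}(b). If not, consider any good diagonal of $T$. It is listed by an open triangle, and by Lemma~\ref{lem:classic}(c) that triangle is not in $\Tf$. So Step~2 does find some triangle $\Delta$. If $\Delta$ lists a good diagonal, we follow the call that flips it, which exists by Lemma~\ref{lem:classic}(c). Otherwise we follow the call that closes $\Delta$.

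The flips preserve completeness by Lemma~\ref{lem:inv}. The closings preserve it because the triangle being closed lists no good diagonal. Only finitely many closings can occur in a row, so the branch reaches $\Tf$, after exactly $D$ flips. It remains to show that neither counter becomes negative on the way.

\emph{The counter $b$.} By Claim~\ref{cla:depth}, exactly $D-n$ of the flips are made in Step~3. Lemma~\ref{lem:classic}(a) gives $n\ge D/2$, so the integer $D-n$ is at most $\lfloor k/2\rfloor$.

\emph{The counter $a$.} A triangle that we close is not in $\Tf$, so a later flip removes it. Charge the closing to the first such flip, and note that the triangle stays closed until then. Each flip removes two triangles. At least one of them is open, since the flipped diagonal is good and hence listed. So no flip is charged twice, and there are at most $D\le k$ closings.
\end{proof}

\begin{lemma}\label{lem:leaves}
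For $a,b\ge-1$, the recursion tree of $\Search(\sigma,a,b)$ has at most $W(a,b)=(3/2)^{a+1}\,6^{b+1}$ leaves.
\end{lemma}

\begin{proof}
We use induction on the height of the tree. For a leaf, $W(a,b)\ge1$ suffices. Step~1 makes a single call with the same counters. Step~3 is reached only when $a,b\ge0$, and its calls have in total at most
\[
W(a-1,b)+2\,W(a,b-1)=\Bigl(\frac23+\frac26\Bigr)W(a,b)=W(a,b)
\]
leaves.
\end{proof}

We now drop the assumption that there are no common diagonals.

\begin{theorem}\label{thm:main}
{\sc Convex Flip Distance} on a polygon with $N$ vertices can be solved in time $\Oh(N+3.68^k)$ and polynomial space. In particular, it can be solved in time $\Oh(3.82^k)$ and polynomial space once the input has been read and the common diagonals removed.
\end{theorem}

\begin{proof}
Find the common diagonals of $\Ti$ and $\Tf$ by radix sort, cut $P$ along them, and discard the pieces that are triangles. This takes time $\Oh(N)$. Every diagonal of $\Ti$ that is not in $\Tf$ must be flipped, so if there are more than $k$ of them we answer no. Otherwise at most $k$ pieces remain. Each has at most $k$ diagonals, and its two triangulations have none in common.

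Run $\Search(\sigma_0,k,\lfloor k/2\rfloor)$ on each piece, and answer yes if and only if the values sum to at most $k$. By Lemma~\ref{lem:classic}(c), $\dist(\Ti,\Tf)$ is the sum of the distances in the pieces. By Lemma~\ref{lem:correct}, the sum of the values is never below this distance, and equals it whenever the distance is at most $k$. So the answer is correct.

By Lemma~\ref{lem:leaves}, each recursion tree has at most
\[
9\cdot(3/2)^k\cdot 6^{k/2}=9\cdot 13.5^{k/2}
\]
leaves, and by Claim~\ref{cla:depth} it has depth $\Oh(k)$. Each call does work polynomial in $k$. Since $\sqrt{13.5}<3.675$, the searches take time $\Oh(3.68^k)$ altogether. Besides the input, the algorithm stores only a stack of $\Oh(k)$ states of size $\Oh(k)$ each.
\end{proof}

\section{Concluding remarks}

The base $\sqrt{13.5}$ arises because a branch of the search is described by a ternary word with about $k$ letters meaning ``close'' and about $k/2$ letters meaning ``flip''. Lemma~\ref{lem:correct} holds for every rule of choosing the triangle in Step~2. It would be interesting to know whether a careful rule needs fewer closings, since this would lower the base at once.

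Lemma~\ref{lem:inv} uses only the fact that flips in non-overlapping quadrilaterals commute, so it holds for triangulations of arbitrary point sets as well. Lemma~\ref{lem:classic} does not extend to that setting, and our bound is for convex polygons only.

\appendix
\section{Proof of the classical facts}

We prove Lemma~\ref{lem:classic} for completeness. The arguments are those of~\cite{cw,stt}, with the normalization map of~\cite{stt} described by merging vertices.

\emph{Part (a).} Fix a vertex $v$. Unless all diagonals end at $v$, some triangle at $v$ has a diagonal as its opposite side, and flipping that diagonal raises the degree of $v$. So both $T$ and $\Tf$ are within $n$ flips of the triangulation whose diagonals all end at $v$.

\emph{Parts (b) and (c).} Fix a diagonal $g=xy$ of $\Tf$. It divides $P$ into polygons $P_1$ and $P_2$, with vertex sets $V_1$ and $V_2$. Let $\pi_i$ fix the vertices in $V_i$ and send all other vertices to $x$. Thus $\pi_i$ merges a run of consecutive vertices into one.

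Merging two consecutive vertices of a triangulated polygon collapses the triangle on the side joining them and leaves a triangulation of the smaller polygon. By repetition, $\pi_i$ turns any triangulation $T$ of $P$ into a triangulation $\pi_i(T)$ of $P_i$. Let $R(T)$ be the union of $\pi_1(T)$ and $\pi_2(T)$. This is a triangulation of $P$, and $R(T)=T$ whenever $g$ is in $T$.

Let $T$ and $T'$ differ by a flip in a quadrilateral $Q$. If $\pi_i$ is injective on the vertices of $Q$, then $\pi_i(T)$ and $\pi_i(T')$ differ by a flip. Otherwise $\pi_i$ collapses at least one side of $Q$, and $\pi_i(T)=\pi_i(T')$. Injectivity requires three vertices of $Q$ to lie in $V_i\setminus\{x\}$. This cannot hold for both values of $i$, since these two sets share only $y$. It holds for neither value if $g$ is a diagonal of $Q$. Hence $R(T)$ and $R(T')$ are at most one flip apart, and they are equal if the flip creates or removes $g$.

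Applying $R$ to each triangulation in a shortest sequence from $T$ to $\Tf$, we conclude:
\begin{equation}\label{eq:short}
\text{if the sequence creates or removes $g$, then }\ \delta(R(T))<\delta(T).
\end{equation}
If $g$ is in $T$, then $R(T)=T$, so by~\eqref{eq:short} no shortest sequence removes $g$. This is (c). If flipping $e$ in $T$ creates $g$, then $R(T)=R(T^e)=T^e$. In this case $g$ is not in $T$, so every sequence from $T$ to $\Tf$ creates it, and~\eqref{eq:short} gives $\delta(T^e)<\delta(T)$. This is (b).\qed

\begin{thebibliography}{99}

\bibitem{amp} O.~Aichholzer, W.~Mulzer, A.~Pilz. Flip distance between triangulations of a simple polygon is NP-complete. \emph{Discrete Comput. Geom.} 54 (2015), 368--389.

\bibitem{bk} M.~Bosch-Calvo, S.~Kelk. An improved kernel for the flip distance problem on simple convex polygons. \emph{Inform. Process. Lett.} 182 (2023), 106381.

\bibitem{cs} S.~Cleary, K.~St.~John. Rotation distance is fixed-parameter tractable. \emph{Inform. Process. Lett.} 109 (2009), 918--922.

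\bibitem{cw} K.~Culik II, D.~Wood. A note on some tree similarity measures. \emph{Inform. Process. Lett.} 15 (1982), 39--42.

\bibitem{dorfer} J.~Dorfer. Flip distance between triangulations of convex polygons is NP-complete. arXiv:2602.22874, 2026.

\bibitem{flmw} Q.~Feng, S.~Li, X.~Meng, J.~Wang. An improved FPT algorithm for the flip distance problem. \emph{Inform. and Comput.} 281 (2021); arXiv:1910.06185.

\bibitem{god} P.~Godefroid. \emph{Partial-Order Methods for the Verification of Concurrent Systems.} Lecture Notes in Computer Science 1032, Springer, 1996.

\bibitem{ksx} I.~Kanj, E.~Sedgwick, G.~Xia. Computing the flip distance between triangulations. \emph{Discrete Comput. Geom.} 58 (2017), 313--344.

\bibitem{lx} H.~Li, G.~Xia. An $\Oh(3.82^k)$ time FPT algorithm for convex flip distance. \emph{Discrete Comput. Geom.} 73 (2025), 702--718; arXiv:2209.13134.

\bibitem{lp} A.~Lubiw, V.~Pathak. Flip distance between two triangulations of a point set is NP-complete. \emph{Comput. Geom.} 49 (2015), 17--23.

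\bibitem{lucas} J.~M.~Lucas. An improved kernel size for rotation distance in binary trees. \emph{Inform. Process. Lett.} 110 (2010), 481--484.

\bibitem{pilz} A.~Pilz. Flip distance between triangulations of a planar point set is APX-hard. \emph{Comput. Geom.} 47 (2014), 589--604.

\bibitem{pournin} L.~Pournin. The diameter of associahedra. \emph{Adv. Math.} 259 (2014), 13--42.

\bibitem{stt} D.~D.~Sleator, R.~E.~Tarjan, W.~P.~Thurston. Rotation distance, triangulations, and hyperbolic geometry. \emph{J. Amer. Math. Soc.} 1 (1988), 647--681.

\bibitem{enc} D.~D.~Sleator, R.~E.~Tarjan, W.~P.~Thurston. Short encodings of evolving structures. \emph{SIAM J. Discrete Math.} 5 (1992), 428--450.

\end{thebibliography}

\end{document}
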